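\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{conv}[subsubsection]{Convention}
\newtheorem*{conv*}{Convention}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\oM}{\overline M}
\newcommand{\ul}{\underline}
\newcommand{\tC}{\widetilde C}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Kpd}{K_{\mathrm{pd}}}
\newcommand{\Kexp}{K_{\mathrm{exp}}}
\newcommand{\Klog}{K_{\mathrm{log}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
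\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Canonical expansions and projectivity]{Canonical expansions of degenerate stacks and projectivity of moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $W$ be a smooth Deligne--Mumford stack which either carries a smooth divisor or degenerates, over a curve $B$, into two smooth components. Abramovich and Fantechi prove in \cite[Theorem 2.2.1]{AF} that Jun Li's stack $\Kpd$ of predeformable stable maps to expansions of $W$ \cite{Li} is proper over the stack $K(W)$ of ordinary stable maps.

We strengthen the conclusion of this theorem and remove its restrictions on the target. First, the morphism $\Kpd\to K(W)$ is \emph{projective} as soon as $W$ has a quasi-projective coarse space, and an explicit combination of boundary divisors is relatively ample (Theorem \ref{Th:rank1}). In particular Li's stack has a projective coarse space when the target does. Second, to \emph{every} logarithmically smooth morphism $W\to B$ from an algebraic stack we attach, \emph{without any choice}, a stack $\Kexp$ of predeformable maps to flat expansions with reduced fibers. It is proper over the stack of ordinary maps, and projective under the same hypothesis as before (Theorem \ref{Th:main}). The boundary may have any number of branches, self-intersections and toroidal singularities, and the base is arbitrary.

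The closest earlier result is Ranganathan's \cite[Theorem A]{Ra}. For toroidal varieties without self-intersections it produces proper stacks of transverse maps to expansions, by subdividing the stack of logarithmic stable maps. These stacks depend on a polyhedral choice, as do the stacks of expansions of Maulik and Ranganathan \cite{MR}; see \cite{Ra2} for a recent account. For configurations of points on a simple normal crossings pair, Mok \cite{Mok} found a canonical choice. Projectivity is known for logarithmic stable maps to a projective scheme, where the target does not expand \cite{ACMW,Wi2}, and for the related space of multi-scale differentials \cite{CCM,CGHMS}.

We follow Ranganathan's strategy, and use Molcho's universal form of weak semistable reduction \cite{AK,Mo}. The new ingredient is a rule for the expansion: the cones of $W$ are cut along the corners of the distance functions to the vertices and edges of the tropical curve. This rule commutes with contraction of edges. It also comes from a concave function, whose Legendre transforms give the ample line bundle, as in the theory of fiber polytopes \cite{BS}. The concave functions are glued by means of additive weights on the vertices; weights of this kind are used in \cite{CGHMS} to glue blowups. We do not claim that the resulting stack is minimal among the possible choices.

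\begin{conv*}
The base field $k$ is algebraically closed of characteristic $0$. Stacks are algebraic and locally of finite type over $k$. Logarithmic (log) structures and fiber products of log stacks are fine and saturated, and $\ul X$ is the stack underlying $X$. We call a morphism \emph{projective} if it is proper, of Deligne--Mumford (DM) type, and has a relatively ample line bundle, that is, one which on each geometric fiber has a power descending to an ample bundle on the coarse space. Over a quasi-compact base, a composite of projective morphisms is projective.
\end{conv*}

\section{Expansions attached to graphs}

In \cite{AF} the limiting expansion is selected by a configuration of points. In higher rank, points lead to the grids of \cite{Mok}, where $\RR_{\ge0}^N$ is cut by hyperplanes parallel to its facets. Grids cannot accommodate curves. Suppose a graph in $\RR^2_{\ge0}$ contains the rays of slopes $1$ and $2$ from the origin and has a vertex at $(1,1)$. Nondegeneracy requires each point where the graph crosses a line of the grid to be a vertex of the grid, and this forces infinitely many vertices $(1,1),(1,2),(2,2),(2,4),\dots$. We therefore let the whole graph select the expansion. The construction is in Section \ref{Sec:graph}, after some preparation.

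\subsection{Notation for subdivisions}\label{Sec:notation}

A \emph{cone} is a strictly convex rational polyhedral cone, with its lattice. A geometric point $x$ of a log stack $X$ has the cone $\sigma_x=\Hom(\oM_{X,x},\RR_{\ge0})$. A chart on a smooth neighborhood of $x$ identifies the cones of nearby points with faces of $\sigma_x$. Data on the cones of $X$ are \emph{compatible} if they are invariant under isomorphisms of points and, near each $x$, are obtained by restriction from $\sigma_x$.

A \emph{concave function} on a cone will mean a minimum of finitely many rational linear forms. A concave function on $X$ is a compatible collection of these. The \emph{subdivision of} a concave function $\phi$ consists of its maximal cones of linearity and their faces. Equivalently, its cones are the sets $\{\phi=l\}$ with $l\ge\phi$ linear. We often use two elementary facts. A sum of concave functions is linear on a cone only if each summand is. Also,
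\begin{equation}\label{Eq:max}
\parbox{0.8\textwidth}{a function on a convex set which is concave and nonnegative, and vanishes at a relative interior point, is zero.}
\end{equation}

A \emph{stacky subdivision} of a cone is a subdivision together with a sublattice of finite index for each of its cones, compatible with faces. A compatible collection of stacky subdivisions defines a morphism $X'\to X$, locally pulled back from a morphism of toric stacks, which we also call a stacky subdivision; see \cite{AW,Mo}. It is proper, surjective, log \'etale and of DM type. A morphism $S\to X$ lifts to $X'$ if and only if each $\sigma_s$ maps into a cone of the subdivision and its lattice maps into the chosen sublattice; the lift is then unique. If no lattice is changed, $X'\to X$ is representable and is called a \emph{log modification}.

If $X$ is quasi-compact and the underlying subdivision is that of a concave function $\phi$ on $X$, then $X'\to X$ is projective. Indeed, after scaling, $\phi$ is a section of $\oM^\gp_{X'}$, and $\cO(-\phi)$ is relatively ample by the toric criterion. The sign is fixed by the rule $\cO(\phi)=\cO(D)$ when $\phi$ is the function of a boundary divisor $D$.

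\subsection{Flattening a subdivision}

Let $V$ be a real vector space with a lattice, $\sigma$ a cone, and $\theta\subset V\times\sigma$ a cone mapping onto $\sigma$. For $y\in\sigma$ the fiber $\theta_y\subset V$ is a polyhedron containing no line. A subdivision $\cP$ of $\theta$ induces a polyhedral subdivision $\cP_y$ of $\theta_y$, whose members we call \emph{cells}.

\begin{definition}
The subdivision $\cP$ is \emph{weakly semistable} over $\sigma$ if each of its cones maps onto a face of $\sigma$, and the lattice points of the cone map onto those of the face. Given $X\to S$, a compatible subdivision of $X$ is weakly semistable over $S$ if this holds for every $\sigma_x\to\sigma_s$.
\end{definition}

For a concave function $\Psi$ on $\theta$ and $m\in V^*$, put
\[
\Psi^*_m(y)=\sup_{x\in\theta_y}\bigl(\Psi(x,y)-m(x)\bigr).
\]
This is finite exactly when $m$ lies in $\Delta=\{m: m\ge\Psi(\cdot,0)\text{ on }\theta_0\}$, a condition independent of $y$. In that case the supremum is attained, and $\Psi_m^*$ is concave and piecewise linear. For a finite set $E\subset V^*$ of rational points, put $\Psi^*_E=\sum_{m\in E\cap\Delta}\Psi_m^*$.

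The first assertion below is a case of Molcho's theorem \cite{Mo}. We need the formula in the second.

\begin{lemma}\label{Lem:flatten}
Let $\cP$ be the subdivision of $\Psi$. There is a stacky subdivision of $\sigma$ through which a morphism of cones $\sigma'\to\sigma$ factors if and only if the pullback of $\cP$ is weakly semistable over $\sigma'$. Its underlying subdivision is that of $\Psi_E^*$, for every $E$ containing a certain finite set.
\end{lemma}

\begin{proof}
{\sc Step 1:} vertices. The one-dimensional cells of all the $\cP_y$ have finitely many primitive directions $u$, and $\Psi$ has finitely many slopes $\lambda$ along them. Call \emph{chambers} the components of the complement of the hyperplanes $m(u)=\lambda$ in $V^*$.

A vertex of $\cP_y$ maximizes $\Psi(\cdot,y)-m$ if and only if $m(u)\ge\lambda$ for all the edges leaving it. It is the only maximizer if and only if these inequalities are strict, and this happens for some $m$. So $\Delta$ is a union of closures of chambers, and for each chamber $c\subset\Delta$ there is a vertex $v_c(y)$ which is the unique maximizer for all $m\in c$. Every vertex of $\cP_y$ arises in this way, and
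\begin{equation}\label{Eq:vertex}
\Psi_m^*(y)=\Psi(v_c(y),y)-m(v_c(y))\qquad(m\in\bar c).
\end{equation}
Assume that $E$ contains an affine basis of $V^*$ inside each chamber. By \eqref{Eq:vertex}, $\Psi^*_E$ is linear on $\sigma'$ if and only if all the $\Psi_m^*$ with $m\in\Delta$ are. In that case each $v_c$ is a rational linear map on $\sigma'$.

{\sc Step 2:} cones. Pull everything back to $\sigma'$. We claim that all cones of $\cP$ map onto faces if and only if all the $\Psi_m^*$ are linear.

A cone of $\cP$ has the form $\{\Psi=m+q\}$, where $q$ is linear on $\sigma'$ and $m+q\ge\Psi$. Then $q\ge\Psi^*_m$, and the image of the cone is $\{q=\Psi_m^*\}$. This is a face if $\Psi_m^*$ is linear.

Conversely, assume that cones map onto faces and fix $m\in\Delta$. Take $y$ in the relative interior of $\sigma'$ and a maximizer $x$ of $\Psi(\cdot,y)-m$. Let $\kappa\in\cP$ contain $(x,y)$ in its relative interior. On $\kappa$ the function $\Psi_m^*+m-\Psi$ is concave and nonnegative, so it vanishes by \eqref{Eq:max}. As $\kappa$ maps onto $\sigma'$, the function $\Psi_m^*$ is linear.

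{\sc Step 3:} lattices. Assume the conditions of Step 2. The graph of $v_c$ is the cone $\{\Psi=m+\Psi_m^*\}$ for $m\in c$, so weak semistability forces $v_c$ to be integral. Conversely, integrality of all the $v_c$ suffices, because every cell contains a vertex. We therefore give each cone of the subdivision of $\Psi_E^*$ the sublattice on which all the $v_c$ are integral.
\end{proof}

\begin{lemma}\label{Lem:local}
Let $X\to S$ be log smooth, and assume that the trivial subdivision of $X$ is weakly semistable over $S$. Then $X\to S$ is flat with reduced fibers. Let $x$ lie over $s$.
\begin{enumerate}
\item If $\dim\sigma_x=\dim\sigma_s$, then $X\to S$ is strict and smooth at $x$.
\item If $\dim\sigma_x=\dim\sigma_s+1$, then $\sigma_x$ is either $\RR_{\ge0}\times\sigma_s$ or $\{(z,y):0\le z\le\delta(y)\}$ with $\delta\in\oM_{S,s}$. Accordingly, $X$ is locally smooth over $\mathbb A^1_S$ with its boundary divisor, or over the node $\xi_1\xi_2=\delta$.
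\end{enumerate}
\end{lemma}

\begin{proof}
Write $P=\oM_{X,x}$ and $Q=\oM_{S,s}$. The map $\sigma_x\to\sigma_s$ is onto, also on lattices, so we may write $\sigma_x\subset V\times\sigma_s$. Locally $X$ is smooth over the base change of $\Spec k[P]\to\Spec k[Q]$.

Apply the previous proof to $\Psi=0$. For integral $m\in\Delta$, the function $q_m=\Psi_m^*$ is integral and linear. Hence $P$ is the disjoint union of the sets $(m,q_m)+Q$, and $k[P]$ is free over $k[Q]$. The fiber over the origin is graded by $m$, with basis the $(m,q_m)$. None of these is nilpotent, since $q_{nm}=nq_m$, so the fiber is reduced. Finally, if $\dim V\le1$, the fibers of $\sigma_x$ are points, rays or segments with integral linear endpoints. This gives (1) and (2).
\end{proof}

\subsection{Subdivisions of curves}

Twisted curves are connected, marked and balanced, as in \cite{AV}. Their moduli stack and its universal curve carry normal crossings log structures \cite{Ol}. A \emph{log twisted curve} $C\to S$ is a pullback of this universal curve along a morphism of log stacks.

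The vertices, edges and legs of the dual graph of $C_s$ will be called its \emph{pieces}. A piece $\gamma$ has a cone over $\sigma_s$, whose fiber $\gamma_y$ is a point, a segment $[0,\ell_\gamma(y)]$ or the ray $[0,\infty)$. These are the cones of the points of $C_s$. At a nearby point of $S$, the graph is obtained by contracting the edges whose length $\ell_\gamma$ vanishes on the corresponding face of $\sigma_s$.

A \emph{polarization} of $C$ is a line bundle with positive degree $d_v$ on every component $v$ of every fiber. Polarizations exist locally on $S$ in the smooth topology. If $S$ is quasi-compact we pass to a power so that all $d_v\ge2$. We then define positive weights
\[
w_\gamma=\begin{cases} d_v+g_v-1&\text{if $\gamma$ is a vertex $v$ of geometric genus $g_v$,}\\ 1&\text{if $\gamma$ is an edge or a leg.}\end{cases}
\]

\begin{lemma}\label{Lem:weights}
Suppose a function $F_\gamma$ is attached to each piece, and that at nearby points $F_\gamma$ restricts to the function attached to the image of $\gamma$ in the contracted graph. Then the functions $\sum_\gamma w_\gamma F_\gamma$ are compatible.
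\end{lemma}

\begin{proof}
Let a connected subgraph with $a$ vertices and $b$ edges contract to a vertex $v'$. Then $d_{v'}=\sum d_v$ and $g_{v'}=\sum g_v+b-a+1$. So $w_{v'}=\sum w_v+b$ is the total weight of the subgraph.
\end{proof}

\begin{proposition}\label{Prop:curve}
Let $C\to S$ be a log twisted curve and $\phi$ a concave function on $C$.
\begin{enumerate}
\item There is a stacky subdivision $S'\to S$, universal among base changes over which the subdivision of $\phi$ is weakly semistable.
\item The corresponding log modification $C'\to C_{S'}$ is a log twisted curve over $S'$.
\item If $S$ is quasi-compact and $C$ is polarized, then $S'\to S$ is projective and $C'$ has a polarization.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Apply Lemma \ref{Lem:flatten} to each piece, and intersect the resulting stacky subdivisions of $\sigma_s$. They are compatible by their universal property.

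(2) On an \'etale chart at a node or marking, the modification inserts a chain of rational curves, with the local equations of Lemma \ref{Lem:local}. The new coordinates differ from the old ones by elements of $M_{S'}^\gp$. So the stabilizer acts on them by the same characters, and the quotient is a balanced twisted curve.

(3) On an edge use the coordinate $z$ centered at the midpoint. On a leg use the usual coordinate, and on a vertex put $z=0$. Centering changes the functions $\phi_m^*$ only by linear terms. By quasi-compactness there is a finite set $E=-E\subset\QQ$ which is large enough for Lemma \ref{Lem:flatten} for all pieces at all points of $S$. Put $F_\gamma=(\phi|_\gamma)_E^*$.

By the symmetry of $E$, this does not depend on the orientation of an edge. For vertices and edges $\Delta=\RR$, so on a face where an edge $\gamma$ contracts to a vertex $v$ we have $F_\gamma=|E|\,\phi(v)=F_v$. By Lemma \ref{Lem:weights}, $\sum w_\gamma F_\gamma$ is a concave function on $S$. Its subdivision underlies $S'\to S$, which is therefore projective. A high power of the polarization of $C$, tensored with a relatively ample bundle for $C'\to C_{S'}$, polarizes $C'$.
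\end{proof}

\subsection{Frames}

To measure distances we need a substitute for the coordinates provided by a simple normal crossings divisor.

\begin{definition}
A \emph{frame} on a quasi-compact log stack $X$ is a tuple $\Phi=(\phi_1,\dots,\phi_N)$ of nonnegative concave functions such that every $\Phi:\sigma_x\to\RR^N$ has finite fibers. Equivalently, $\Phi$ is injective on each cone of the subdivision of $|\Phi|=\sum_a\phi_a$.

A \emph{frame for} a morphism $\pi:W\to B$ is a frame on $W$ which includes among its entries the pullback of a frame $\Phi_B$ on $B$.
\end{definition}

For example, the components of a simple normal crossings divisor give a frame of linear functions.

\begin{lemma}\label{Lem:frame}
Every quasi-compact log stack has a canonical frame. Up to zero entries, it commutes with pullback along strict morphisms.
\end{lemma}

\begin{proof}
For a nonzero cone $\sigma$, let $b_\sigma$ be the sum of the primitive generators of its rays. For $a\ge1$ we define a function $\phi_a$ on every cone, by induction on the dimension. It is linear on the cones of the barycentric subdivision and is already defined on the proper faces, so only $\phi_a(b_\sigma)$ must be specified. If $\dim\sigma<a$ put $\phi_a(b_\sigma)=0$, so that $\phi_a=0$. Otherwise let $\phi_a(b_\sigma)$ be the least positive integer for which $\phi_a$ is concave on $\sigma$.

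Such an integer exists. The extension with value $c$ at $b_\sigma$ is $\phi^0+c\mu$. Here $\phi^0$ is the extension with value $0$, and $\mu=\min_F m_F/m_F(b_\sigma)$, where $m_F\ge0$ is the equation of the facet $F$. On each cone $F+\RR_{\ge0}b_\sigma$, the function $\phi^0$ is concave and $\mu$ is linear. Across the walls between these cones $\mu$ is strictly concave. So $\phi^0+c\mu$ is concave for large $c$.

For a complete flag $\sigma_1\subset\dots\subset\sigma_r=\sigma$, the matrix $(\phi_a(b_{\sigma_j}))_{a,j\le r}$ is triangular with positive diagonal. Thus $(\phi_a)$ is injective on each barycentric cone. The functions depend only on the cone and are compatible with faces, and on a quasi-compact stack only finitely many are nonzero.
\end{proof}

The \emph{canonical frame for $\pi:W\to B$} consists of the canonical frame of $W$ and the pullback of the canonical frame of $B$.

\subsection{The expansion of a graph}\label{Sec:graph}

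\begin{conv}
In this section $\pi:W\to B$ is a morphism from a quasi-compact log stack to a quasi-compact log scheme, and $\Phi$ is a frame for $\pi$. We fix a log twisted curve $C\to S$ over $B$ and a $B$-morphism $f:C\to W$. We assume that $h=\Phi\circ f$ is linear on each cone of $C$.
\end{conv}

Let $\dist$ denote the $\ell^1$ distance in $\RR^N$. For a cone $\tau$ of $W$ and a piece $\gamma$ of the graph of $C_s$, define on $\tau\times\sigma_s$ the function
\begin{align*}
\Psi_\gamma(x,y)&=|\Phi(x)|-\dist\bigl(\Phi(x),h(\gamma_y)\bigr)\\
&=\max_{z\in\gamma_y}\ \sum_a\bigl(2\min\{\phi_a(x),h_a(z,y)\}-h_a(z,y)\bigr).
\end{align*}
The two expressions agree because $p-|p-q|=2\min\{p,q\}-q$. The sum in the second line is concave in $(x,z,y)$ and bounded above by $|\Phi(x)|$, so $\Psi_\gamma$ is a concave function.

\begin{definition}
The subdivision $\cP(f)$ of $\tau\times\sigma_s$ is the common refinement of the subdivisions of the functions $\Psi_\gamma$.
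\end{definition}

On a face of $\sigma_s$ where an edge $\gamma$ contracts to a vertex $v$, we have $\Psi_\gamma=\Psi_v$. So $\cP(f)$ is a compatible subdivision of $W\times S$. It commutes with base change in $S$.

\begin{proposition}\label{Prop:graph}
There is a stacky subdivision $S'\to S$, universal among base changes over which $\cP(f)$ is weakly semistable. If $S$ is quasi-compact and $C$ is polarized, then $\cP(f)$ is the subdivision of a concave function $\Psi$ on $W\times S$, and $S'\to S$ is projective.
\end{proposition}

\begin{proof}
The first assertion is local on $S$, so we assume the hypotheses of the second. By Lemma \ref{Lem:weights}, $\Psi=\sum w_\gamma\Psi_\gamma$ is a concave function on $W\times S$. Its subdivision is $\cP(f)$ because the weights are positive.

Up to isomorphisms preserving $\Phi$, the stack $W$ has finitely many cones $\tau_1,\dots,\tau_p$. Apply Lemma \ref{Lem:flatten} to each $\tau_i\times\sigma_s$ and intersect the results. This defines $S'$. By quasi-compactness we can choose for each $i$ a set $E_i$ which is large enough at all points $s$. Consider
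\[
F=\sum_{i=1}^p\bigl(\Psi|_{\tau_i\times\sigma_s}\bigr)^*_{E_i}.
\]
Restriction to a face of $\sigma_s$ commutes with the Legendre transforms and does not change the sets $\Delta$. So $F$ is a concave function on $S$, and its subdivision underlies $S'\to S$.
\end{proof}

\begin{lemma}\label{Lem:skeleton}
For every $y\in\sigma_s$, the map induced by $f$ sends vertices of the graph to vertices of $\cP(f)_y$. It sends edges and legs into the union of the cells of dimension at most one.
\end{lemma}

\begin{proof}
Let $x\in\tau$ be the image of a point of $\gamma_y$, and let $A$ be the cell containing $x$ in its relative interior. Since $\Psi_\gamma$ is affine on $A$, the function
\[
|\Phi|-\Psi_\gamma(\cdot,y)=\dist(\Phi(\cdot),h(\gamma_y))
\]
is concave on $A$. It is nonnegative and vanishes at $x$, so by \eqref{Eq:max} we have $\Phi(A)\subset h(\gamma_y)$. As $\Phi$ is piecewise linear with finite fibers, $\dim A\le\dim\gamma_y$.
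\end{proof}

\begin{lemma}\label{Lem:slice}
If $\cP(f)$ is weakly semistable over $S$, so is its pullback to $W\times_BS$.
\end{lemma}

\begin{proof}
A cone of $W\times_BS$ has the form $\{\pi(x)=\beta(y)\}\subset\tau\times\sigma_s$, with the induced lattice, where $\beta$ comes from $S\to B$. It suffices to show that this is a union of cones of $\cP(f)$. Let $\kappa$ be a cone with a relative interior point $(x_0,y_0)$ satisfying $\pi(x_0)=\beta(y_0)$.

Choose a vertex $v$, and let $\phi_a$ be an entry of $\Phi_B\circ\pi$. Then $h_a(v,y)$ is the corresponding entry of $\Phi_B(\beta(y))$, and is linear in $y$. So $\psi=\phi_a(x)-h_a(v,y)$ is concave and vanishes at $(x_0,y_0)$. As $\Psi_v$ is linear on $\kappa$, so is $\min\{\psi,0\}$. Applying \eqref{Eq:max} to $-\min\{\psi,0\}$, and then to $\psi$, we get $\psi=0$ on $\kappa$.

Thus $\Phi_B\circ\pi$ and $\Phi_B\circ\beta$ are equal and linear on $\kappa$. It follows that $\pi(\kappa)$ and $\beta(\kappa)$ both lie in the smallest cone of the subdivision of $|\Phi_B|$ which contains $\pi(x_0)=\beta(y_0)$. On that cone $\Phi_B$ is injective, so $\pi=\beta$ on $\kappa$.
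\end{proof}

\section{Projectivity of the stack of predeformable maps}

We now apply the construction to the universal logarithmic map. The stack $\Kexp$ will be obtained from the stack of ordinary maps by one finite morphism and three stacky subdivisions. In Section \ref{Sec:rank1} we return to the targets of \cite{AF}.

\subsection{Notation and background}

\begin{conv}\label{Conv:maps}
We fix a log smooth morphism $\pi:W\to B$ from a quasi-compact log stack to a quasi-compact log scheme, and a frame $\Phi$ for $\pi$, by default the canonical one. We also fix a stack $K$ over $\ul B$ carrying a twisted curve and a $\ul B$-morphism from this curve to $\ul W$. The main case is where $W$ is a separated DM stack and $K=K(W)$ is the stack of twisted stable maps to the fibers of $\pi$.
\end{conv}

If $W$ is a separated DM stack whose coarse space has a $B$-ample line bundle $H$, then the universal curve over $K(W)$ is polarized by $\omega^{\log}\otimes f^*H^3$.

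An \emph{expansion} over a log scheme $S\to B$ is a log modification $\cW\to W\times_BS$ given by a subdivision which is weakly semistable over $S$. It is log smooth over $S$, and flat with reduced fibers by Lemma \ref{Lem:local}. Its \emph{special locus} is the locus where $\cW\to S$ is not strict.

\begin{definition}
A map from a twisted curve to a fiber of an expansion is \emph{predeformable} if every point mapping to the special locus is of one of two kinds:
\begin{enumerate}
\item a marking, near whose image the fiber is smooth and the special locus is a smooth divisor;
\item a node $\zeta_1\zeta_2=0$, near whose image the fiber is smooth over $\xi_1\xi_2=0$ with special locus $\xi_1=\xi_2=0$, the map being given by $\xi_i\mapsto\zeta_i^r$ for some $r>0$.
\end{enumerate}
\end{definition}

In particular no component maps into the special locus, and the curve avoids all strata of codimension two. For the targets of \cite{AF} this is the definition used there.

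Let $\Klog$ be the stack over log schemes whose objects over $S\to B$ are log twisted curves $C\to S$ with a $B$-morphism $f:C\to W$, together with an object of $K(\ul S)$ inducing the underlying map. We need to know that $\Klog$ is finite over $K$. For a projective scheme $W$ and fixed contact orders this is proved in \cite{ACMW,Wi2}, and we deduce the version we need by the method of \cite{ACMW}.

For a log scheme $X$ projective over an ordinary scheme $S$, let $\cM(X/S)$ be the stack of stable log maps to the fibers. We use the following results.
\begin{enumerate}[(i)]
\item $\cM(X/S)$ is an algebraic log stack, representable and locally of finite type over $\cM(\ul X/S)$ \cite[Theorem 1.1]{Wi1}. The geometric fibers of this morphism are discrete \cite[Theorems 2.1 and 2.2]{Wi2}.
\item Suppose $M_X$ is a Zariski log structure and $\oM_X^\gp\otimes\QQ$ is generated by global sections. Then the part of $\cM(X/S)$ with given genus, number of markings, degree and contact orders is proper over $S$ \cite[Theorem 0.2 and Section 3]{GS}.
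\item Let $C'\to X$ be a log map from a log curve, and let $\rho:\ul C'\to\ul C$ be the stabilization of the underlying map. Then $\rho_*M_{C'}$ makes $\ul C$ a log curve, through which the log map factors \cite[Appendix B]{AMW}.
\end{enumerate}

\begin{lemma}\label{Lem:finite}
Let $C\to S$ be a log twisted curve and $N$ a log structure on $\ul C$. The functor $Z=\Hom(N,M_C)$ on log schemes over $S$ is representable and finite over $S$. Consequently $\Klog$ is an algebraic log stack, finite over $K$.
\end{lemma}

\begin{proof}
The first assertion is local in the strict smooth topology, so we take $S$ affine and shrink it as needed.

{\sc Step 1:} reduction to schemes. On a geometric fiber, choose a line bundle $L$ on which all stabilizers act faithfully. Deformations of line bundles on a twisted curve are unobstructed, so $L$ extends over an \'etale neighborhood. Some power $L^e$ descends to the coarse curve. After twisting $L$ by an ample bundle from the coarse curve, we may assume that $L^e$ has a section whose zero locus is \'etale over $S$, meets every component, and avoids the nodes and markings.

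Let $q:C_1\to C$ be the associated $\mu_e$-cover, with the pulled back log structure. It has trivial stabilizers by faithfulness, and connected fibers because it is totally ramified on every component. So it is a projective log curve, once we split its markings by an \'etale base change. After any base change we have $M_C=(q_*M_{C_1})^{\mu_e}$, since $q$ is strict and $\cO_C^*=(q_*\cO_{C_1}^*)^{\mu_e}$. Thus $Z$ is the fixed locus of $\mu_e$ in $\Hom(q^*N,M_{C_1})$. Finite limits of log schemes finite over $S$ are finite over $S$, so we may replace $C$ by $C_1$.

{\sc Step 2:} a bounded family. Put $X=(\ul C,N)$. The identity of $\ul C$ is a stable map, and
\[
Z=\cM(X/\ul S)\times_{\cM(\ul X/\ul S)}S.
\]
By (i), $Z$ is a log algebraic space, locally quasi-finite over $S$. It remains to show that it is proper.

Let $\phi$ be the sum of the entries of the canonical frame of $X$, scaled to be integral, and let $Y\to X$ be its log modification. The entries of the frame generate $\oM_Y^\gp\otimes\QQ$. So $\oM_Y$ is a subsheaf of a quotient of a constant sheaf, and comes from the Zariski site. By Hilbert's Theorem 90 so does $M_Y$, and (ii) applies to $Y$.

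Let $Z'\to Z$ be the stacky subdivision given by Proposition \ref{Prop:curve} for the pullback of $\phi$ to $C_Z$. Then $C'=C_{Z'}\times_XY$ is a log curve over $Z'$. Its map to $Y$ is finite on fibers, hence stable. Choose $H$ ample on $\ul C$ such that $H'=H\otimes\cO(-\phi)$ is ample on $Y$. On a fiber of $C'$ with contact orders $u_i$, the degree of $\cO(\phi)$ is the sum of the slopes of $\phi$ on the legs. Therefore
\[
0\le\deg H'=\deg H-\sum_i\phi(u_i).
\]
Since $\phi$ is positive away from the origin of each cone, only finitely many degrees and contact orders occur. Let $\cM$ be the corresponding part of $\cM(Y/\ul S)\times_{\cM(\ul X/\ul S)}S$. It is proper over $S$ by (ii), and $Z'\to Z$ factors through it by (iii).

{\sc Step 3:} properness. In this step we forget log structures. The map $\cM\to Z$ is surjective, so $Z$ is quasi-compact and universally closed over $S$. The composite
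\[
Z'\times_\cM Z'\to Z'\times_SZ'\to Z\times_SZ
\]
is proper, and it factors through a surjection onto the diagonal. So the diagonal of $Z$ is universally closed, and $Z$ is separated. Hence $Z$ is finite over $S$.

For the last assertion, give $K$ the sum of the log structures coming from its curve and from $B$. Then $\Klog$ is the fiber of $\Hom(f^*M_W,M_C)\to\Hom(M_B|_C,M_C)$ over the tautological section.
\end{proof}

\subsection{Statement and proof}

\begin{definition}\label{Def:exp}
An object $f:C\to W$ of $\Klog(S)$ is \emph{expandable} if the following subdivisions, in turn, are weakly semistable over $S$:
\begin{enumerate}[(a)]
\item the subdivision of $|\Phi|\circ f$ on $C$; we write $f^\sharp:C^\sharp\to W$ for the map from the resulting log twisted curve;
\item the subdivision $\cP(f^\sharp)$ of $W\times S$;
\item the pullback of $\cP(f^\sharp)$ along $C\to W\times S$.
\end{enumerate}
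We denote by $\Kexp\subset\Klog$ the subfunctor of expandable maps. We let $\cW\to W\times_BS$ and $\tC\to C$ be the log modifications induced by $\cP(f^\sharp)$, and $\tilde f:\tC\to\cW$ the lift of $f$.
\end{definition}

Note that $\Phi\circ f^\sharp$ is linear on the cones of $C^\sharp$, so (b) makes sense. No polarization and no numerical data enter the definition. With the canonical frame, it depends only on $\pi$.

\begin{theorem}\label{Th:main}
Let $\pi:W\to B$ and $K$ be as in Convention \ref{Conv:maps}.
\begin{enumerate}
\item $\Kexp$ is a stacky subdivision of $\Klog$. The morphism $\Kexp\to K$ is proper and of DM type.
\item The morphism $\Kexp\to K$ is projective if $K$ is quasi-compact and its curve has a polarization. In particular, it is always projective locally on $K$ in the smooth topology.
\item Over $\Kexp$, the family $\cW$ is an expansion, $\tC$ is a log twisted curve, and $\tilde f$ is predeformable on every fiber. If $K=K(W)$, then $\tilde f$ is a twisted stable map.
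\end{enumerate}
\end{theorem}

\begin{proof}
{\sc Step 1:} properness and projectivity. The formation of $\Kexp$ commutes with base change in $K$, and (1) is local on $K$. So we assume the hypotheses of (2). Imposing the three conditions in turn gives
\[
\Kexp\longrightarrow K_b\longrightarrow K_a\longrightarrow\Klog\longrightarrow K.
\]
The last arrow is finite by Lemma \ref{Lem:finite}. By Proposition \ref{Prop:curve}, $K_a\to\Klog$ is a projective stacky subdivision and $C^\sharp$ has a polarization. By Proposition \ref{Prop:graph}, $K_b\to K_a$ is then a projective stacky subdivision, and $\cP(f^\sharp)$ is the subdivision of a concave function $\Psi$. Proposition \ref{Prop:curve}, applied to the pullback of $\Psi$ to $C$, shows that $\Kexp\to K_b$ is a projective stacky subdivision and that $\tC$ is a log twisted curve. This proves (1) and (2).

{\sc Step 2:} predeformability. The family $\cW$ is an expansion by Lemma \ref{Lem:slice}. Fix a geometric point $s$ of $\Kexp$ and an interior point $y\in\sigma_s$, and write $\cP_y=\cP(f^\sharp)_y$.

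By Lemma \ref{Lem:skeleton}, the graph of $C_s$ maps into the $1$-skeleton of $\cP_y$, and its vertices map to vertices. The additional vertices of the graph of $\tC_s$ are the points where an edge or leg passes from one cell to another, so they also map to vertices. Consequently each edge of the graph of $\tC_s$ maps either to a vertex or onto a bounded edge of $\cP_y$. Each leg maps either to a vertex or onto a ray.

Let $p$ be a point of $\tC_s$ and $\gamma$ the corresponding piece. The fiber over $y$ of the cone of $\cW$ at $\tilde f(p)$ is the smallest cell containing the image of $\gamma_y$. We apply Lemma \ref{Lem:local}.
\begin{itemize}
\item If the cell is a vertex, $\tilde f(p)$ is not in the special locus.
\item If it is a ray, $p$ is a marking, and the special locus is a smooth divisor in the smooth locus of the fiber.
\item If it is a bounded edge $[0,\delta]$, then $p$ is a node and $\cW$ is smooth over $\xi_1\xi_2=\delta$. The map $[0,\ell_\gamma]\to[0,\delta]$ is multiplication by an integer $r>0$. So $\xi_i$ pulls back to $\zeta_i^r$ times a unit, and on the fiber we absorb the unit in $\zeta_i$.
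\end{itemize}

{\sc Step 3:} stability. Assume $K=K(W)$. The composite $\tC\to C\to W$ is representable, so $\tilde f$ is. The curve $\tC$ is finite over the ordinary fiber product of $C$ and $\cW$ over $W\times_BS$, so $\tilde f$ contracts none of the inserted components. Any other component contracted by $\tilde f$ is contracted by $f$. It is then stable in $C$, and it has the same special points in $\tC$.
\end{proof}

\begin{corollary}\label{Cor:proj}
Assume that $W$ is a DM stack, proper over $B$, with coarse space projective over $B$. Then the part of $\Kexp$ over $K(W)$ with given genus, number of markings and degree is a DM stack, proper over $B$, with coarse space projective over $B$.
\end{corollary}

\begin{proof}
The corresponding part of $K(W)$ has these properties by \cite[Theorem 1.4.1]{AV}, and its curve is polarized. Apply Theorem \ref{Th:main}(2).
\end{proof}

\begin{remark}
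Let $(W,D)$ be a normal crossings pair, not necessarily simple, with the canonical frame. Suppose a log map sends no component into $D$ and avoids the singular locus of $D$. Then each $\Psi_\gamma$ is either $0$ or $\phi_1$, and on an orthant $\phi_1$ is the sum of the coordinates. So the map is expandable and its expansion is $W$ itself.
\end{remark}

\subsection{Pairs and degenerations of rank one}\label{Sec:rank1}

Let $W\to B$ be one of the three cases of \cite[Section 2.1]{AF}, with $W$ a separated DM stack of finite type. These are a smooth pair $(X,D)$, a degeneration with singular fiber $X_1\cup_DX_2$, and a first-order smoothable fiber $X_1\cup_DX_2$ over a point. We use the standard log structures and assume $D\neq\emptyset$. For a pair we take the frame $(x)$, where $x$ is the function of $D$; this is the canonical frame. In the other two cases we take the frame $(x,t)$, where $x$ is the function of $X_2$ and $t$ is that of the special point of $B$.

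Let $T$ be Li's stack of expansions \cite{Li,ACFW}. Its characteristic monoid at an expansion is freely generated by the smoothing parameters $\delta_j$ of the double divisors. The stack $\Kpd$ parametrizes predeformable stable maps to these expansions with finite automorphism group. Following \cite{AF}, call a component \emph{semistable} if it is a smooth rational curve covering a fiber of an exceptional component of the target, and its only special points are one over each of the zero and infinity sections. By \cite[Lemma 2.1.1]{AF}, the automorphism group is finite if and only if the interior of every exceptional component meets the image of a component which is not semistable.

Suppose the curve over $K(W)$ has a polarization with integral degrees, such as $\omega^{\log}\otimes f^*H^3$, and pull it back to the curve over $\Kpd$. Let $d_j^-$ and $d_j^+$ be its degrees on the parts of the curve lying on the two sides of the $j$-th double divisor. Under a generization which preserves that divisor, no component changes sides, because the maps are nondegenerate. So $d_j^\pm$ are preserved, and $\sum_jd_j^-d_j^+\delta_j$ is a global section of the pullback of $\oM_T$. It defines a line bundle
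\[
\Lambda=\cO\Bigl(\sum_jd_j^-d_j^+\,\delta_j\Bigr)
\]
on $\Kpd$.

\begin{theorem}\label{Th:rank1}
Forgetting log structures in $\tilde f$ defines a proper, quasi-finite and surjective morphism $\nu:(\Kexp)_{\mathrm{red}}\to\Kpd$. Given a polarization as above, $\Lambda$ is ample relative to $K(W)$. In particular $\Kpd\to K(W)$ is projective whenever the coarse space of $W$ is quasi-projective over $B$.
\end{theorem}

The first assertion is in substance the known comparison of Li's stack with its logarithmic versions \cite{Kim,GS,AMW}. We check it in the present setting.

\begin{proof}
The first assertion is local on $K(W)$, so we assume that a polarization is given.

{\sc Step 1:} the subdivision. The frame is linear, so condition (a) is vacuous. Let $h_v\in\oM_{S,s}$ be the value of $x\circ f$ at the vertex $v$. For a degeneration, write $t_S$ for the pullback of $t$ to $S$, so that $0\le h_v\le t_S$. Then $\cP(f)$ is cut out by the walls $x=h_v$ and, for a degeneration, $t=t_S$.

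If (b) holds, the locus $\{h_v=h_w\}\subset\sigma_s$ is the image of a union of cones, hence a face. So $h_v-h_w$ does not change sign. Conversely, suppose the $h_v$ are totally ordered. Then the combinatorial type of $\cP(f)_y$ is constant on the interior of each face, and its vertices are integral linear functions of $y$, so (b) holds. In that case the points where an edge or leg is subdivided in (c) are totally ordered rational linear functions of $y$. So (c) only changes lattices.

Thus the subdivision underlying $\Kexp\to\Klog$ is given by the hyperplanes $h_v=h_w$. It is the subdivision of the concave function $-G$, where
\[
G=\sum_{\{v,w\}}d_vd_w\,|h_v-h_w|.
\]
This function is compatible because degrees add under contraction of edges. As $\Klog\to K(W)$ is finite, $\cO(G)$ is ample on $\Kexp$ relative to $K(W)$.

{\sc Step 2:} the morphism $\nu$. Call \emph{levels} the distinct elements among $0$, the $h_v$ and, for a degeneration, $t_S$. The family $\cW$ is given by subdividing $[0,\infty)$ or $[0,t_S]$ at the levels. This is the standard family of expansions of \cite{Li,ACFW}, with smoothing parameters $\delta_j$ the gaps between consecutive levels. So we get a log morphism $\Kexp\to T$.

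By Theorem \ref{Th:main}, $\tilde f$ is stable and predeformable. Each exceptional component lies at a level $h_v$ and receives the component $v$ of $C$. That component is not semistable, since $f$ is stable. We obtain $\nu$, and it is a morphism over $K(W)$. It is proper, because $\Kexp$ is proper over $K(W)$ and $\Kpd$ is separated over $K(W)$ by \cite[Theorem 2.2.1]{AF}. Writing $|h_v-h_w|$ as the sum of the gaps between $h_v$ and $h_w$ gives $G=\sum_jd_j^-d_j^+\delta_j$. Hence $\nu^*\Lambda=\cO(G)$.

{\sc Step 3:} surjectivity. Let $f':C'\to\cW'$ be a $k$-point of $\Kpd$, and let $R$ be a common multiple of the contact orders $r$ at the nodes over double divisors. Let $S$ be the standard log point, with generator $\epsilon$. Map it to the given point of $T$ by sending every $\delta_j$ to $\epsilon^R$. Then $\cW'$ is an expansion over $S$ with levels $0,R,2R,\dots$, and along a double divisor its log structure is given by $\xi_1\xi_2=\epsilon^R$.

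At a node where $\xi_i\mapsto\zeta_i^r$, give $C'$ the log structure $\zeta_1\zeta_2=\epsilon^{R/r}$. At the other nodes use $\zeta_1\zeta_2=\epsilon$. Off the special locus $\cW'\to S$ is strict, so there $f'$ has a unique lift to a log map over $S$. The local equations of a predeformable map extend this lift uniquely across the remaining nodes and markings.

Let $\rho:C'\to C$ be the stabilization of $C'\to W$. By \cite[Lemma 2.2.3]{AF} it contracts chains of rational curves to nodes or markings. By stability and predeformability of $f'$, the contracted components are exactly the semistable ones. The map $\rho$ is representable, because $C'\to\cW'\to W$ is. After pulling back along a cyclic cover of $C$ as in Step 1 of Lemma \ref{Lem:finite}, we can therefore apply (iii) and take invariants. We obtain a log map $f:C\to W$ over $S$, and $\rho$ is a subdivision of edges and legs.

Every exceptional component of $\cW'$ receives a component which is not semistable. So the levels of $f$ are exactly those of $\cW'$, and the expansion of $f$ is $\cW'$. The subdivision in (c) inserts a vertex wherever an edge or leg crosses a level, and these are the vertices of the semistable components of $C'$. So $f$ is expandable and $\nu(f)=f'$.

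{\sc Step 4:} ampleness. The bundle $\nu^*\Lambda$ is relatively ample and is trivial on the fibers of $\nu$, so $\nu$ is quasi-finite. Over each geometric point of $K(W)$, it thus induces a finite surjection of proper coarse spaces. A line bundle whose pullback along such a map is ample is itself ample. So $\Lambda$ is relatively ample.
\end{proof}

\begin{corollary}
Assume in addition that $W\to B$ is proper with projective coarse space. Then the part of $\Kpd$ with given genus, number of markings and degree has a coarse space which is projective over $B$. This holds both for the reduced structure of \cite{AF} and for the scheme structure of \cite{Li}.
\end{corollary}

\begin{proof}
Combine Theorem \ref{Th:rank1} with \cite[Theorem 1.4.1]{AV}. Nilpotents affect neither the section of $\oM_T$ which defines $\Lambda$ nor the ampleness of $\Lambda$.
\end{proof}

\end{document}
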